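\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title{The Complexity of Geodesic Distances with Obstacles:\\ Orthants, Terrains, and Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geodesics in phylogenetic tree space reduce to Euclidean shortest paths that avoid certain orthants, and Owen (2011) raised the question of when shortest path problems with obstacles are NP-hard. We answer it for every family of orthant obstacles defined by a finite set of Boolean relations: either all of the free spaces are CAT(0) and geodesics can be found in polynomial time, or the distance is NP-hard to approximate within some constant factor. We then settle the two Euclidean problems in $\R^3$ whose $L_1$ versions were solved by Mitchell and Sharir (2004). Computing a shortest path above a polyhedral terrain is NP-hard, and so is computing a shortest path among disjoint unit balls, even if the balls are arbitrarily far apart. The same holds for disjoint axis-parallel unit cubes.
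\end{abstract}

\section{Introduction}
Shortest paths that avoid obstacles are used to plan the motion of robots and aircraft, and they also appear in the comparison of evolutionary trees. Billera, Holmes, and Vogtmann \cite{BHV} measure the difference between two phylogenetic trees by the length of the shortest path between them in a space glued together from Euclidean orthants. Owen \cite{Owen} showed that, once the sequence of orthants is fixed, this is a shortest path problem in $\R^k$ in which some orthants are obstacles, and she solved it in linear time. The general problem with obstacles is NP-hard, and her paper ends by pointing to the task of characterizing the cases in which it is. In this paper, we give such a characterization for orthant obstacles, and we decide three of the basic remaining cases in dimension three.

The algorithms that followed \cite{Owen} rely on non-positive curvature. Geodesics can be found in polynomial time in tree space \cite{OP} and in all CAT(0) orthant spaces \cite{MOP}. In a CAT(0) cubical complex, they can be approximated to within $\eps$ in time polynomial in the input size and $\log(1/\eps)$ \cite{Hayashi}. These results do not say whether the curvature assumption is needed.

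The most closely related lower bounds are those of Canny and Reif \cite{CR} and of Mitchell and Sharir \cite{MS}. Canny and Reif proved NP-hardness for polyhedral obstacles in $\R^3$, using plates with narrow slits to create exponentially many classes of paths of nearly equal length. Mitchell and Sharir proved it for stacked axis-parallel rectangles. They also showed that $L_1$ shortest paths are hard to compute among disjoint balls, but can be computed in polynomial time above a polyhedral terrain. The Euclidean versions of these last two problems were left open (see also the surveys \cite{M00,M17}), and we know of no later solution to either. A terrain cannot contain an overhang, and a ball has no straight edge, so neither directly supplies the slits of the earlier constructions.

Our main contribution is to show that both problems are NP-hard. We keep the idea from \cite{CR} of a row of binary choices, but we encode the input differently. We first arrange for all $2^n$ choices to give exactly the same length. We then perturb the obstacles slightly, so that the length belonging to a sign vector $\sigma$ is, to second order, a constant plus a positive multiple of $(\sum_i\sigma_i a_i)^2$, for any given integers $a_i$. Curved obstacles only change the diagonal of a tridiagonal matrix, and the method works for any positive definite tridiagonal matrix with non-zero off-diagonal entries. Our second contribution is a dichotomy for orthant obstacles, in the manner of Schaefer \cite{Schaefer}. Its tractable half follows from \cite{OP,MOP}. The new half shows that, unless $\mathrm{P}=\mathrm{NP}$, the CAT(0) families are the only tractable ones.

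The paper is arranged as follows. Section 2 defines the problems and relates lengths in $\R^3$ to a quadratic energy (Lemma~\ref{lem:paraxial}). Section 3 proves the dichotomy (Theorem~\ref{th:dichotomy}) and applies it to tree space (Corollary~\ref{cor:trees}). Section 4 treats terrains (Theorem~\ref{th:terrain}), and Section 5 treats balls and cubes (Theorem~\ref{th:balls}).

\section{Obstacles and Geodesic Distance}
This section states the problems that we study. All input numbers are rational and written in binary. A path may touch an obstacle, but may not enter its interior.

\subsection{Orthant Obstacles}
An assignment $\alpha\in\{0,1\}^k$ determines the closed orthant
\[\Or(\alpha)=\{x\in\R^k : x_i\ge0 \text{ if } \alpha_i=1, \text{ and } x_i\le 0 \text{ if } \alpha_i=0\}.\]
Let $\Gamma$ be a finite set of Boolean relations. A \emph{$\Gamma$-formula} $\phi$ is a conjunction of relations from $\Gamma$ applied to $k$ variables. Its \emph{free space} $V(\phi)$ is the union of the orthants $\Or(\alpha)$ over all solutions $\alpha$ of $\phi$. Let $d(A,B)$ be the length of a shortest path from $A$ to $B$ in $V(\phi)$. For example, the space $V(\R^k)$ of \cite{Owen} is the free space of the implications $x_i\Rightarrow x_{i+1}$.

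\begin{prob}\label{prob:orthant}
Given a $\Gamma$-formula $\phi$, two solutions $\alpha,\alpha'$ of $\phi$, and points $A\in\Or(\alpha)$ and $B\in\Or(\alpha')$, find the geodesic from $A$ to $B$ in $V(\phi)$.
\end{prob}

The two solutions are part of the input, so the difficulty of satisfying $\phi$ plays no role. We call $\Gamma$ \emph{bijunctive} if each of its relations is a conjunction of clauses with at most two literals. Equivalently, each relation is closed under the coordinatewise majority of three tuples \cite{Schaefer}.

\subsection{Obstacles in Three Dimensions}
A \emph{terrain} is the graph of a continuous piecewise linear function $h:\R^2\to\R$ with finitely many faces. Its obstacle is the set $z\le h(x,y)$.

\begin{prob}\label{prob:3d}
Given obstacles in $\R^3$, points $A$ and $B$, and a number $L$, decide whether some path from $A$ to $B$ of Euclidean length at most $L$ avoids the obstacles.
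\end{prob}

We will reduce from \textsc{Partition}, which is NP-complete \cite{Karp}. Its input is a list of positive integers $a_1,\dots,a_n$, and it asks whether $\sum_i\sigma_ia_i=0$ for some $\sigma\in\{\pm1\}^n$. Let $N$ be the bit length of this list.

Our constructions depend on a small parameter $\eps$. We write $O(\eps^r)$ for a quantity whose absolute value is at most $2^{q(N)}\eps^r$, where $q$ is a fixed polynomial. At the end we take $\eps=2^{-q'(N)}$ for a sufficiently large fixed polynomial $q'$. Every step that needs $\eps$ to be small then holds, and all coordinates have polynomial bit length.

\subsection{The Essential Problem}
We will place the obstacles near $M$ parallel planes, called \emph{screens}, that are very far apart. Fix \emph{gaps} $g_0,\dots,g_M\ge1$ and a large number $\Lambda$. Screen $j$ is the plane $x=x_j$, where $x_j=\Lambda(g_0+\dots+g_{j-1})$. Let $X=x_{M+1}$, $A=(0,0,0)$, and $B=(X,0,0)$. For points $p_1,\dots,p_M\in\R^2$, set $p_0=p_{M+1}=0$ and define the \emph{energy}
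\[\En(p)=\sum_{j=0}^M\frac{\norm{p_{j+1}-p_j}^2}{g_j}.\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:radius}
\norm{p_j}^2\le \En(p)\,(g_0+\dots+g_M).
\end{equation}
The next lemma is the paraxial approximation of optics, with explicit errors. For a path from $A$ to $B$ and $0\le\xi<X$, let $(\xi,\pi(\xi))$ be its first point in the plane $x=\xi$.

\begin{lem}\label{lem:paraxial}
\begin{enumerate}
\item The polygonal path from $A$ to $B$ through the points $(x_j,p_j)$ has length at most $X+\En(p)/(2\Lambda)$.
\item Suppose a path from $A$ to $B$ has length at most $X+E/(2\Lambda)$. Then the points $p_j=\pi(x_j)$ satisfy $\En(p)\le E+E^2/(4\Lambda^2)$. Moreover, for $0\le\xi\le\xi'<X$,
\[\norm{\pi(\xi')-\pi(\xi)}^2\le(\xi'-\xi)E/\Lambda+E^2/(4\Lambda^2).\]
\end{enumerate}
\end{lem}
\begin{proof}
The first part follows from $\sqrt{l^2+s^2}\le l+s^2/(2l)$. For the second, cut the path at its first points in any increasing sequence of planes. Suppose the chord of a piece advances by $l$ in the $x$-direction and has length $l+e$. Then $e\ge0$, and the square of its transverse displacement is $2le+e^2$. The numbers $e$ sum to at most $E/(2\Lambda)$. Cutting at the screens gives the first bound, since $g_j\ge 1$, and cutting at $\xi$ and $\xi'$ gives the second.
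\end{proof}

Thus in Sections 4 and 5, the essential problem is to minimize $\En(p)$ when each $p_j$ is confined to a given subset of the plane.

\section{Combinatorics of Orthant Obstacles}
In this section we classify Problem~\ref{prob:orthant}. We first compute one kind of distance exactly, and find that it measures the weight of a lightest solution of the formula. We then show that every non-bijunctive $\Gamma$ makes this weight hard to approximate.

\subsection{A Distance Formula}
The following formula has the same shape as the path space distances of \cite{Owen}.

\begin{lem}\label{lem:formula}
Let $u,x_1,\dots,x_m$ be distinct variables of a formula $\phi$, which may have other variables as well. Suppose that $\phi$ has a solution in which all of $u,x_1,\dots,x_m$ are $0$, and also a solution with $u=1$. Let $w$ be the least number of $x_i$ equal to $1$ in a solution with $u=1$. Let $A$ have coordinate $-1$ at each $x_i$, let $B$ have coordinate $L>0$ at $u$, and let all their other coordinates be $0$. Then
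\[d(A,B)^2=L^2+m+2L\sqrt w.\]
\end{lem}
\begin{proof}
Choose a solution with $u=1$ attaining $w$, and let $C$ be the set of $i$ with $x_i=1$ in it. Let $Z$ have coordinate $-L/(L+\sqrt w)$ at $x_i$ for $i\notin C$, and $0$ elsewhere. Then $Z$ shares an orthant of $V(\phi)$ with $A$, and another with $B$. The segments $AZ$ and $ZB$ have total length $\sqrt{(L+\sqrt w)^2+m-w}$, which is the upper bound.

Now take any path from $A$ to $B$, and let $Z$ be its last point with $u$-coordinate $0$. All later points lie in orthants of solutions with $u=1$. These orthants are closed and finite in number, so $Z$ lies in one of them. Let $C$ be the set of $i$ with $x_i=1$ in that solution, so that $\abs C\ge w$ and $Z$ is non-negative at these $x_i$. Let $s$ and $s'$ be the norms of $Z-A$ and $B-Z$ on the coordinates $x_i$ with $i\notin C$. Then $s+s'\ge\sqrt{m-\abs C}$, and the path has length at least
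\[\sqrt{\abs C+s^2}+\sqrt{L^2+s'^2}\ \ge\ \sqrt{(\sqrt{\abs C}+L)^2+m-\abs C}\ \ge\ \sqrt{L^2+m+2L\sqrt w}.\qedhere\]
\end{proof}

Negating a variable reflects the free space, so the lemma also applies when some of $u,x_1,\dots,x_m$ are negated variables.

\subsection{The Dichotomy}
We use the following consequence of Post's classification \cite{Post}, which can be read from the lattice of co-clones in \cite{BRSV}. If $\Gamma$ is not bijunctive, then at least one of the relations
\begin{equation}\label{eq:three}
x\vee y\vee z,\qquad \bar x\vee\bar y\vee\bar z,\qquad x+y+z\equiv0 \pmod 2
\end{equation}
is defined by a $\Gamma$-formula with existentially quantified auxiliary variables and the constants $0$ and $1$.

\begin{thm}\label{th:dichotomy}
Let $\Gamma$ be a finite set of Boolean relations.
\begin{enumerate}
\item If $\Gamma$ is bijunctive, then the free space of every satisfiable $\Gamma$-formula is CAT(0), and Problem~\ref{prob:orthant} can be solved in polynomial time.
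\item Otherwise, some free space is not CAT(0), and there is a constant $c>0$ such that approximating $d(A,B)$ in Problem~\ref{prob:orthant} within a factor of $1+c$ is NP-hard.
\end{enumerate}
\end{thm}
\begin{proof}
Call a set of literals a face if some solution of $\phi$ makes all of them true. Then $V(\phi)$ is the orthant space of this simplicial complex. By Gromov's criterion \cite[II.5.18]{BH}, it is CAT(0) if and only if the complex is flag.

Suppose $\Gamma$ is bijunctive. Take a set of at least three literals whose proper subsets are all faces, and choose three solutions, each of which satisfies the set with a different literal omitted. Their majority is a solution that satisfies the whole set. Hence the complex is flag. In a CAT(0) orthant space, the algorithm of \cite{OP} finds the geodesic in polynomial time, given the compatible pairs among the axes used by its endpoints \cite[Section 6]{MOP}. Here compatibility is decided by 2-SAT. This proves the first part.

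If the complex of a single relation is flag, then its minimal non-faces give a description of the relation by clauses with at most two literals. So a non-bijunctive $\Gamma$ has a free space that is not CAT(0). For hardness, first suppose that $\Gamma$ contains one of the relations (\ref{eq:three}). We apply Lemma~\ref{lem:formula} with $L=\lceil\sqrt m\,\rceil$.

Case 1: One of the two clauses. Given a cubic graph with $m$ vertices, take the clause $\bar u\vee x_i\vee x_j$ for each edge $ij$. After negating $u$, or else negating all the $x_i$, these clauses have the required form. Then $w$ is the size of a minimum vertex cover, and $m/2\le w\le m$. It is NP-hard to approximate this size within some constant factor \cite{AK}.

Case 2: The linear relation. Given $m$ equations $y_a+y_b+y_c\equiv b_i \pmod 2$, take the constraints $y_a+y_b+y_c+b_iu+x_i\equiv0$, written in terms of the three-variable relation using auxiliary variables. Then $w$ is the least number of violated equations. It is NP-hard to distinguish $w\le m/100$ from $w\ge m/3$ \cite{Hastad}.

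In both cases the two required solutions are easy to write down, and Lemma~\ref{lem:formula} turns the gap in $w$ into a constant factor gap in $d(A,B)$.

For a general non-bijunctive $\Gamma$, replace each constraint by its definition over $\Gamma$, with fresh auxiliary variables. This does not change $w$, so Lemma~\ref{lem:formula} gives the same distance. It remains to remove the constants. Replace $0$ and $1$ by two new variables, whose coordinates are $-J$ and $J$ in both $A$ and $B$, where $J=2L+1>d(A,B)$. A path of length less than $J$ cannot change the signs of these two coordinates, and any old path is still available with them held fixed. Thus the distance is again unchanged.
\end{proof}

The same threshold appears in the tree space $\T_n$ of \cite{BHV}. A set of splits is \emph{forbidden} if paths must avoid all trees that contain every split in the set.

\begin{cor}\label{cor:trees}
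Geodesics in $\T_n$ can be found in polynomial time in the presence of a given list of forbidden pairs of splits. With a list of forbidden triples, the distance is NP-hard to approximate within some constant factor.
\end{cor}
\begin{proof}
Forbidding pairs leaves a flag complex, so \cite{MOP} applies. For triples, use Case 1 with the clauses $x\vee y\vee z$. The shortest path built in Lemma~\ref{lem:formula} lies in the non-positive orthant. Identify this with the orthant of one binary tree, so that the clauses become forbidden triples. Contracting all splits outside that tree lengthens no path and creates no forbidden triple. Hence the rest of $\T_n$ provides no shorter path.
\end{proof}

\section{Geodesics above a Terrain}
In this section we prove the following theorem. We first build the screens and compute their minimum energy, and then join them into a terrain.

\begin{thm}\label{th:terrain}
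Problem~\ref{prob:3d} is NP-hard when the obstacle is a polyhedral terrain.
\end{thm}

\subsection{Towers and Grooves}
Take $M=3n-1$, all gaps equal to $1$, and $R=4n$. Write $p_j=(y_j,z_j)$. Screens $3i-2$ and $3i-1$ each carry a tower, which the path must pass on one side. Screen $3i$, for $i<n$, carries a groove that returns the path to the middle. The sides of the towers lean slightly, and the difference between their slopes encodes $a_i$.

For $\sigma\in\{\pm1\}^n$, define
\[b_{3i-2}=(2-\sigma_i)a_i,\qquad b_{3i-1}=(2+\sigma_i)a_i,\qquad b_{3i}=0.\]
Let $S\in\R^{3n}$ have entries $S_l=\sum_{j>l}b_j$ for $0\le l\le 3n-1$. Since $b_{3i-2}+b_{3i-1}=4a_i$, we have
\[S=S^0+\sum_i\sigma_ia_i\,\mathbf e_{3i-2},\]
where $S^0$ does not depend on $\sigma$ and the $\mathbf e_l$ are the unit vectors. Let $U$ be $S^0$ with its mean subtracted from each entry, and put
\[\alpha_{3i-2}=\sigma_ia_iU_{3i-2},\qquad \alpha_{3i-1}=\alpha_{3i}=0.\]

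For $j\in\{3i-2,3i-1\}$, the numbers $b_j\geq 1$ and $\alpha_j$ depend only on $\sigma_i$. Define the \emph{tower} $h_j(y)$ to be
\[\frac{1+\eps^2\alpha_j-\abs y}{\eps b_j},\quad\text{truncated to the interval }[-R,R],\]
where we use $\sigma_i=1$ for $y\ge0$ and $\sigma_i=-1$ for $y<0$. Both expressions equal $R$ near $y=0$, so $h_j$ is continuous. For $j=3i$, define the \emph{groove} $h_j(y)=\min\{R,\ \abs y/\eps^3-R\}$. Every $h_j$ is $\eps^{-3}$-Lipschitz.

Call $p$ \emph{feasible} if $z_j\ge h_j(y_j)$ for all $j$. When $\abs{z_j}<R$, this condition reads
\begin{equation}\label{eq:feasible}
\abs{y_j}\ge1+\eps^2\alpha_j-\eps b_jz_j\ \text{ at a tower},\qquad \abs{y_j}\le\eps^3(z_j+R)\ \text{ at a groove}.
\end{equation}
Finally, set
\[E^*=2n-\eps^2\Bigl(\norm U^2+\sum_ia_i^2\Bigr),\qquad E=E^*+\frac{\eps^2}{6n}.\]

\begin{lem}\label{lem:towers}
If the \textsc{Partition} instance has a solution, then some feasible $p$ has $\En(p)\le E^*+O(\eps^4)$. If some feasible $p$ has $\En(p)\le E+\eps^3$, then the instance has a solution.
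\end{lem}
\begin{proof}
For $z_0=z_{3n}=0$, let
\[\Phi_\sigma(z)=\sum_l(z_{l+1}-z_l)^2-2\eps\sum_jb_jz_j+2\eps^2\sum_j\alpha_j.\]
The increments $w_l=z_{l+1}-z_l$ range over all vectors with sum $0$, and $\sum_jb_jz_j=\langle S,w\rangle$. Hence $\Phi_\sigma$ is minimized at $w=\eps\bar S$, where $\bar S$ is $S$ with its mean subtracted. We have
\[\norm{\bar S}^2=\norm U^2+2\sum_j\alpha_j+\sum_ia_i^2-\frac1{3n}\Bigl(\sum_i\sigma_ia_i\Bigr)^2,\]
and therefore
\begin{equation}\label{eq:towermin}
2n+\min_z\Phi_\sigma(z)=E^*+\frac{\eps^2}{3n}\Bigl(\sum_i\sigma_ia_i\Bigr)^2.
\end{equation}

Suppose $\sigma$ solves the instance. Take the minimizing $z$, which is $O(\eps)$. Put $y_j=0$ at the grooves. At the two towers for $a_i$, put $y_j=\sigma_i(1+d_j)$, where $d_j=\eps^2\alpha_j-\eps b_jz_j=O(\eps^2)$. This $p$ is feasible. The three gaps next to these two towers contribute $2+2d_{3i-2}+2d_{3i-1}+O(\eps^4)$ to the $y$-part of the energy. So $\En(p)=2n+\Phi_\sigma(z)+O(\eps^4)=E^*+O(\eps^4)$.

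Conversely, suppose $p$ is feasible and $\En(p)\le E+\eps^3\le2n+1$. By (\ref{eq:radius}), $\norm{p_j}\le3n<R$, so (\ref{eq:feasible}) applies. Thus $\abs{y_j}\ge1-O(\eps)$ at each tower and $y_j=O(\eps^3)$ at each groove. The three gaps for $a_i$ therefore contribute at least $2-O(\eps)$, and at least $6-O(\eps)$ if $y_{3i-2}$ and $y_{3i-1}$ have opposite signs. Since $\En(p)\le2n+1$, they have a common sign, which we call $\sigma_i$. Using $s^2\ge2s-1$ on the first and third of these gaps, we see that the contribution is at least
\[2\abs{y_{3i-2}}+2\abs{y_{3i-1}}-2-O(\eps^3).\]
Summing over $i$ and applying (\ref{eq:feasible}) gives $\En(p)\ge2n+\Phi_\sigma(z)-O(\eps^3)$. By (\ref{eq:towermin}), we get $(\sum_i\sigma_ia_i)^2\le\frac12+O(\eps)$. The left side is an integer, so it is $0$.
\end{proof}

\subsection{The Terrain}
We now thicken each screen into a ridge.

\begin{proof}[Proof of Theorem~\ref{th:terrain}]
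Let $\Lambda=8R\eps^{-3}$ and $L=X+E/(2\Lambda)$, and define
\[h(x,y)=\max\Bigl\{-R,\ \max_j\bigl(h_j(y)-\abs{x-x_j}\bigr)\Bigr\}.\]
This terrain consists of a floor and $M$ disjoint ridges, each with a bounded number of faces. It can be written down in polynomial time.

A path above the terrain meets screen $j$ in a point with $z\ge h_j(y)$. If its length is at most $L$, then Lemma~\ref{lem:paraxial} gives a feasible $p$ with $\En(p)\le E+\eps^3$. By Lemma~\ref{lem:towers}, the instance has a solution.

If the instance has a solution, take the points $p_j$ from Lemma~\ref{lem:towers}. The polygonal path through them has length at most $L$. Write it as $(x,y(x),z(x))$. Since $\norm{p_j}<R$, it stays above the floor, and $y(x)$ and $z(x)$ are $(2R/\Lambda)$-Lipschitz. For every $j$ and $x$,
\[z(x)-h_j(y(x))\ \ge\ z_j-h_j(y_j)-\frac{2R(1+\eps^{-3})}{\Lambda}\abs{x-x_j}\ \ge\ -\abs{x-x_j}.\]
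Hence the path also stays above every ridge.
\end{proof}

\section{Geodesics among Balls and Cubes}
Let $\Omega$ be either the unit ball or the axis-parallel unit cube, centred at the origin. This section proves the following theorem.

\begin{thm}\label{th:balls}
Problem~\ref{prob:3d} is NP-hard when the obstacles are disjoint translates of $\Omega$. For any positive integer $\delta$, the reduction can place all the obstacles at distance at least $\delta$ from each other, in time polynomial in $N$ and $\log\delta$.
\end{thm}

We will put the obstacles at different depths, so that their shadows on a screen can overlap. Lemma~\ref{lem:screen} shows how to leave only small slits uncovered. A path that presses against a ball tends to slide around it, and we prevent this by following each slit with another in a different direction. This changes the quadratic form governing the energy, and Lemma~\ref{lem:green} shows that \textsc{Partition} can still be encoded.

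\subsection{Slits}
Take the $x$-axis in the direction of the rational unit vector $(104,153,672)/697$. The second and third edge directions of the cube project to the orthogonal plane with lengths $680/697$ and $185/697$. So there are rational unit vectors $t^V$ and $t^O$ along these two projections, and we choose their signs so that
\[c=\langle t^V,t^O\rangle=\frac{153\cdot672}{680\cdot185},\qquad 0<c<\tfrac56.\]
Use a rational orthonormal frame in which $t^V=(0,1)$ in the $(y,z)$-plane. We call $t^V$ \emph{vertical} and $t^O$ \emph{oblique}. Fix a rational unit vector $\nu^O$ orthogonal to $t^O$, and let $c'=\langle t^V,\nu^O\rangle\neq0$. We use this frame for both choices of $\Omega$.

Let $S$ be the projection of $\Omega$ to the $(y,z)$-plane, which is a disc or a centrally symmetric hexagon. It contains the disc of radius $1/2$ about the origin and lies in the unit disc. A \emph{shadow} is a translate of $S$. To \emph{shrink} a shadow is to scale it by $1-\eps^3$ about its centre.

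Let $t\in\{t^V,t^O\}$, and let $\nu$ be a unit normal to $t$. The \emph{slit} at $P$ in direction $t$ is the pair of shadows centred at $P\pm m$. Here $m=\nu$ for the disc, and $m$ is the midpoint of a side parallel to $t$ for the hexagon. Put $\chi=1$ for the disc and $\chi=0$ for the hexagon. For a sufficiently small rational constant $\rho\le1/1000$, each point $P+\theta t+\eta\nu$ within $3\rho$ of $P$ has the following properties:
\begin{enumerate}
\item[(S1)] If $\eta=-\chi\theta^2/2$, then it is in the interior of neither shadow.
\item[(S2)] If it is in neither shrunken shadow, then $\abs\eta\le\chi\theta^2/2+\theta^4+2\eps^3$.
\end{enumerate}
For the hexagon these hold because, near $P$, the two shadows are opposite half-planes. For the disc, (S1) is the inequality $\theta^2+(1-\theta^2/2)^2\ge1$. The hypothesis of (S2) gives $2\abs\eta\le\theta^2+\eta^2+2\eps^3$. This implies $\abs\eta\le\theta^2+2\eps^3$, and substituting this bound for $\eta^2$ proves (S2).

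\begin{lem}\label{lem:screen}
Let the \emph{base points} be either the origin alone or the two points $(\pm4,0)$, and let $R\ge1$. We can construct $O(R^2)$ shadows, each at distance at least $\rho$ from the base points, whose shrunken copies cover every $Z$ with $\norm Z\le R$ that is at distance at least $2\rho$ from the base points.
\end{lem}
\begin{proof}
Take all shadows that are centred on the grid $(\rho/20)\mathbb Z^2$ within $R+2$ of the origin, and are at distance at least $\rho$ from the base points.

Given $Z$, let $Q$ be the nearest base point and let $v=(Z-Q)/\norm{Z-Q}$. Choose $s\in S$ minimizing $\langle s,v\rangle$, and consider the shadow centred at $Z-(1-\rho/2)s$. It lies in the half-plane $\langle\,\cdot-Z,v\rangle\ge-\rho/2$, so it is at distance at least $3\rho/2$ from $Q$. It lies within $2$ of $Z$, so it is at distance at least $2$ from the other base point, if there is one. Moving its centre to the nearest grid point gives one of our shadows. Relative to the new centre, $Z$ lies in $(1-\rho/2+\rho/10)S$, and hence in the shrunken copy.
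\end{proof}

\subsection{Encoding the Integers}
The next lemma uses the classical product form of the inverse of a tridiagonal matrix \cite{GK}.

\begin{lem}\label{lem:green}
Let $H$ be a rational, symmetric, positive definite, tridiagonal matrix whose entries next to the diagonal are non-zero. Let $j_1<k_1<j_2<k_2<\dots<j_n<k_n$ be indices. In polynomial time, we can find rational vectors $f_i$ supported on $\{j_i,k_i\}$ such that
\[f_i^{\mathsf T}H^{-1}f_{i'}=-a_ia_{i'}\qquad\text{for all } i\ne i'.\]
\end{lem}
\begin{proof}
Let $G=H^{-1}$. Let $u$ be the vector with $u_1=1$ such that $Hu$ vanishes in all rows except possibly the last. It exists because the entries next to the diagonal are non-zero. The first $k$ entries of column $k$ of $G$ satisfy the same recurrence as $u$. Hence $G_{jk}=u_jv_k$ for $j\le k$, where $v_k=G_{1k}$. Since $G$ is positive definite, for $j<k$ we have
\[0<G_{jj}G_{kk}-G_{jk}^2=u_jv_k\,(u_kv_j-u_jv_k).\]
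So the restrictions of $u$ and $v$ to $\{j_i,k_i\}$ are linearly independent, and we can solve $\langle f_i,u\rangle=a_i$ and $\langle f_i,v\rangle=-a_i$. For $i<i'$, this gives $f_i^{\mathsf T}Gf_{i'}=\langle f_i,u\rangle\langle f_{i'},v\rangle=-a_ia_{i'}$.
\end{proof}

We now describe the screens. A \emph{station} consists of four consecutive screens separated by gaps of $1$. Their directions $t_j$ are vertical, oblique, oblique, and vertical, in that order. There are $2n-1$ stations. The gaps between stations, and the first and last gaps, equal $K=800n$. The odd-numbered stations are the $n$ \emph{choice stations}, and their screens have the base points $(\pm4,0)$. The screens of the other stations have the origin as their base point. Put
\[\kappa=\frac8K\le\frac1{100},\qquad E_0=2n\cdot\frac{16}K=\frac1{25},\qquad R=41n.\]

Write $\D$ for the quadratic form $\En$ when we apply it to small displacements. Let $\theta t$ denote the sequence $(\theta_jt_j)$, and similarly for other products. The matrix of $\theta\mapsto\D(\theta t)$ is tridiagonal. Its diagonal entries are $1+1/K$ at vertical screens and $2$ at oblique ones, and the entries next to the diagonal are $-c,-1,-c,-1/K$, repeated. By diagonal dominance,
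\begin{equation}\label{eq:dominance}
\D(\theta t)\ge(1-c)\norm\theta^2\ge\tfrac16\norm\theta^2.
\end{equation}
Define the symmetric matrix $H$ by
\[\theta^{\mathsf T}H\theta=\D(\theta t)-\frac{\chi\kappa}2\sum_{j\text{ vertical}}\theta_j^2.\]
It satisfies the hypotheses of Lemma~\ref{lem:green}. Let $j_i$ and $k_i=j_i+3$ be the vertical screens of the $i$-th choice station, and let $f_i$ be the vectors given by that lemma.

Each screen receives the shadows of Lemma~\ref{lem:screen}, together with one slit in direction $t_j$ for each of its base points $Q$. This slit is at $Q+\beta_j\nu^O$. For the base point $(4\sigma_i,0)$ of the $i$-th choice station, we set
\[\beta_{j_i+1}=-\frac{\eps\sigma_i}{2c'}\,(f_i)_{j_i},\qquad \beta_{j_i+2}=-\frac{\eps\sigma_i}{2c'}\,(f_i)_{k_i}.\]
All other $\beta_j$ are $0$. Thus only oblique slits are displaced.

A sign vector $\sigma$ selects one base point $Q_j$ and one number $\beta_j$ on every screen. Let $\nu_j=\nu^O$ at oblique screens. Each vertical screen borders exactly one gap of size $K$, and this gap borders exactly one choice station, say the $i$-th. Let $\nu_j=(\sigma_i,0)$ if the screen belongs to that station, and $\nu_j=(-\sigma_i,0)$ otherwise. Write
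\begin{equation}\label{eq:coords}
p_j=Q_j+\theta_jt_j+(\beta_j+\eta_j)\nu_j.
\end{equation}
The points $Q_j$ change only across the $2n$ gaps of size $K$, where they change by $(\pm4,0)$. Expanding the squares gives the exact identity
\begin{equation}\label{eq:expand}
\En(p)=E_0+\kappa\sum_{j\text{ vertical}}\eta_j+\D(\theta t+\beta\nu+\eta\nu).
\end{equation}

Since $t^O$ is orthogonal to $\nu^O$, the cross term in $\D(\theta t+\beta\nu)$ is
\[-2c'\sum_i(\beta_{j_i+1}\theta_{j_i}+\beta_{j_i+2}\theta_{k_i})=\eps\Bigl\langle\sum_i\sigma_if_i,\theta\Bigr\rangle.\]
Also, $\D(\beta\nu)=\eps^2C$ for a number $C$ that does not depend on $\sigma$, because no gap joins two choice stations. Therefore
\[\Phi_\sigma(\theta):=\D(\theta t+\beta\nu)-\frac{\chi\kappa}2\sum_{j\text{ vertical}}\theta_j^2=\theta^{\mathsf T}H\theta+\eps\Bigl\langle\sum_i\sigma_if_i,\theta\Bigr\rangle+\eps^2C.\]
This is minimized at $\theta=-\frac\eps2H^{-1}\sum_i\sigma_if_i$, which is $O(\eps)$. By Lemma~\ref{lem:green},
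\begin{equation}\label{eq:slitmin}
E_0+\min_\theta\Phi_\sigma(\theta)=E^*+\frac{\eps^2}4\Bigl(\sum_i\sigma_ia_i\Bigr)^2,
\end{equation}
where
\[E^*=E_0+\eps^2C-\frac{\eps^2}4\sum_i\bigl(a_i^2+f_i^{\mathsf T}H^{-1}f_i\bigr).\]
Set $E=E^*+\eps^2/8$.

\begin{lem}\label{lem:slits}
If the \textsc{Partition} instance has a solution, then there is a $p$ with $\En(p)\le E^*+O(\eps^3)$ such that each $p_j$ avoids the interiors of the shadows on screen $j$. If there is a $p$ with $\En(p)\le E+\eps^3$ such that each $p_j$ avoids the shrunken shadows on screen $j$, then the instance has a solution.
\end{lem}
\begin{proof}
Given a solution $\sigma$, take the minimizing $\theta$ and put $\eta_j=-\chi\theta_j^2/2$ in (\ref{eq:coords}). By (S1), $p_j$ avoids the interiors of the two shadows of its slit. It is closer than $\rho$ to $Q_j$, so it avoids all the other shadows. By (\ref{eq:expand}) and (\ref{eq:slitmin}), $\En(p)=E_0+\Phi_\sigma(\theta)+O(\eps^3)=E^*+O(\eps^3)$.

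For the converse, note that $\En(p)<1$ and that the gaps sum to at most $1606n^2$. So (\ref{eq:radius}) gives $\norm{p_j}\le R$, and Lemma~\ref{lem:screen} puts each $p_j$ within $2\rho$ of a base point. Consecutive points in a station are less than $1$ apart, so all four screens of a choice station use the same base point. This defines $\sigma$, and with it the coordinates (\ref{eq:coords}).

We next show that $\theta$ is small. We have $\abs{\theta_j},\abs{\eta_j}\le3\rho$, so (S2) gives $\abs{\eta_j}\le\theta_j^2+2\eps^3$. Since all gaps are at least $1$, we also have $\D(\eta\nu)\le4\norm\eta^2\le12\rho\sum_j\abs{\eta_j}$. By (\ref{eq:expand}) and (\ref{eq:dominance}),
\begin{align*}
\En(p)-E_0&\ge-\kappa\sum_j\abs{\eta_j}+\tfrac12\D(\theta t)-2\D(\beta\nu)-2\D(\eta\nu)\\
&\ge\bigl(\tfrac1{12}-\kappa-24\rho\bigr)\norm\theta^2-O(\eps^2).
\end{align*}
The coefficient of $\norm\theta^2$ exceeds $1/25$, and $\En(p)\le E_0+O(\eps^2)$. Hence $\theta=O(\eps)$ and $\eta=O(\eps^2)$.

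Now (S2) gives $\eta_j\ge-\chi\theta_j^2/2-O(\eps^3)$, and dropping $\eta\nu$ from the last term of (\ref{eq:expand}) changes it by $O(\eps^3)$. Thus $\En(p)\ge E_0+\Phi_\sigma(\theta)-O(\eps^3)$. By (\ref{eq:slitmin}), $(\sum_i\sigma_ia_i)^2\le\frac12+O(\eps)$, so this integer is $0$.
\end{proof}

\subsection{Separating the Obstacles}
It remains to lift the shadows to disjoint obstacles in $\R^3$.

\begin{proof}[Proof of Theorem~\ref{th:balls}]
Let $r_0$ be the largest number of shadows on one screen, which is at most a constant times $n^2$. Set
\[W=(r_0+1)(\delta+2),\qquad \Lambda=W\eps^{-7},\qquad L=X+\frac E{2\Lambda}.\]
Replace the $r$-th shadow of screen $j$ by the translate of $\Omega$ that projects onto it and whose centre has $x$-coordinate $x_j+r(\delta+2)$. This translate lies in the slab $x_j<x<x_j+W$. The obstacles are at distance at least $\delta$ from each other, and the construction takes polynomial time.

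Suppose the instance has a solution, and take $p$ from Lemma~\ref{lem:slits}. Cross the $j$-th slab along the segment from $(x_j,p_j)$ to $(x_j+W,p_j)$, and join these segments to each other, and to $A$ and $B$, by straight lines. This path avoids the obstacles. Since $\Lambda g_j-W\ge(\Lambda-W)g_j$, the estimate in the first part of Lemma~\ref{lem:paraxial} bounds its length by
\[X+\frac{\En(p)}{2(\Lambda-W)}\le X+\frac{E^*+O(\eps^3)}{2\Lambda}\le L.\]

Conversely, suppose a path of length at most $L$ avoids the obstacles, and let $p_j=\pi(x_j)$. By Lemma~\ref{lem:paraxial}, $\En(p)\le E+\eps^3$, and for $x_j\le\xi\le x_j+W$,
\[\norm{\pi(\xi)-p_j}^2\le2\eps^7<(\eps^3/2)^2.\]
Suppose $p_j$ lay in a shrunken shadow of screen $j$. Then some point $(\xi,p_j)$ would lie in the corresponding obstacle, scaled by $1-\eps^3$ about its centre. As $\Omega$ is convex and contains the ball of radius $1/2$, the obstacle would contain the ball of radius $\eps^3/2$ about $(\xi,p_j)$. The point $(\xi,\pi(\xi))$ of the path would then be in its interior, a contradiction. So Lemma~\ref{lem:slits} applies, and the instance has a solution.
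\end{proof}

Both reductions leave a gap between the two kinds of instance, which gives the following.

\begin{cor}\label{cor:log}
Unless $\mathrm P=\mathrm{NP}$, no algorithm approximates the shortest path length within a factor of $1+\tau$ in time polynomial in the input size and $\log(1/\tau)$, either above a terrain, among disjoint unit balls, or among disjoint axis-parallel unit cubes.
\end{cor}
\begin{proof}
If the instance has no solution, then every path is longer than $L$. If it has one, then some path has length at most $X+(E^*+O(\eps^3))/(2\Lambda)$. The ratio of these two bounds is at least $1+2^{-\mathrm{poly}(N)}$.
\end{proof}

For polyhedral obstacles, a running time polynomial in $1/\tau$ is possible \cite{Papa}, so the exponential precision of our polyhedral constructions cannot be avoided unless $\mathrm P=\mathrm{NP}$. Corollary~\ref{cor:log} separates these spaces from CAT(0) cubical complexes, where a dependence on $\log(1/\tau)$ is achieved \cite{Hayashi}.

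\section{Conclusion}
We have shown that for orthant obstacles given by Boolean relations, non-positive curvature is exactly what makes geodesics tractable, provided that $\mathrm P\ne\mathrm{NP}$. In dimension three, we showed that the Euclidean problem is NP-hard above a terrain, where the $L_1$ problem is polynomial, and among widely separated unit balls or cubes. We do not claim that these three problems are in NP. Our terrains have very steep faces, and the complexity of the problem for terrains of bounded slope remains open.

\end{document}
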